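\documentclass[11pt]{article}
\usepackage{times,amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathfrak C}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\En}{E^{\rm n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{sp}
\newcommand{\spe}{\spec_{\rm ess}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Plancherel's formula and\\ essential spectra in Rieffel's calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M\u antoiu's formula, which expresses the essential spectrum of an operator of Rieffel's calculus through the quasi-orbits of a dynamical system. One application of Plancherel's formula and one of Baire's theorem replace both the structure theory of the deformed algebras and the theory of band-dominated operators. The symbol need not be smooth or normal, and the system need not be compact or metrizable.
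\end{abstract}

\section{Introduction}

In \cite{Ma1}, M. M\u antoiu studied the operators $H_\sigma$ in $L^2(\R^n)$ obtained by quantizing a function $f$ along the orbits of an action of $\Xi=\R^{2n}$ on a locally compact space $\Sigma$. His main result \cite[Theorem 3.7]{Ma1} concerns a point $\sigma$ of the first kind, with quasi-orbit $E$, and reads
\begin{equation}\label{main}
\spe(H_\sigma)=\spec\big(f_{\En}\,|\,\CC(\En)\big)
=\overline{\bigcup_{F\in\QQ_0(E)}\spec\big(f_F\,|\,\CC(F)\big)}
=\overline{\bigcup_{F\in\QQ_0(E)}\spec\big(H_{\sigma(F)}\big)}.
\end{equation}
Here $F$ runs over the quasi-orbits strictly contained in $E$, the set $\En$ is their union, $\sigma(F)$ generates $F$, and $\CC$ denotes Rieffel's deformed algebra. Our aim is to prove \eqref{main} from the definition of this algebra and textbook facts on the Weyl calculus.

Two approaches are available in the literature. The one in \cite{Ma1}, continued in \cite{Ma2}, draws on the structure theorems of Rieffel's memoir \cite{Ri}: deformation is exact, and it preserves smooth vectors and essential ideals. It ends by computing the spectrum in a product of $C^*$-algebras as the closed union of the spectra of the components. This rule holds for normal elements (cf.\ \cite{NP}), but it fails for the direct sum of all nilpotent Jordan blocks. So for complex $f$, as allowed in \eqref{main}, a uniform bound on the resolvents remains to be proved.

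The method of limit operators supplies such bounds. It was applied to symbols of class $S^0_{0,0}$ by Rabinovich and Roch \cite{RR}, and to the norm closure of the corresponding operators by Fulsche and Hagger \cite{FH1,FH2}. These works are the closest to ours. They contain the Fredholm criterion of Proposition \ref{ess}, in a different language and, in \cite{FH2}, on much more general spaces. There the operator is first moved, by discretization or by a wavelet transform, to a space where it can be approximated by band operators. For general limits of band operators, the uniform bound goes back to a recentering on infinitely many scales due to Lindner and Seidel \cite{LSe}.

We stay in $L^2(\R^n)$ and do not approximate the operator. Section \ref{frame} unfolds the definitions. The substance of the proof is in Section \ref{spectra}. We localize with the phase-space translates of one operator of finite rank, and Plancherel's formula computes the effect exactly, so that no commutator or kernel estimate is needed. Because the rank is finite, the same inequality sends singular sequences to infinity and reduces the uniform bound to a few lines of general topology. Formula \eqref{main} follows in Section \ref{essential}, without a parametrix or a compactness criterion. Section \ref{examples} illustrates the special role of the point $0$.

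Several ideas are borrowed. The plan of localizing the lower norm and showing that its infimum is attained comes from \cite{LSe}. Averaging over translates of a cut-off is the IMS method, used for similar purposes in \cite{LS,LSe}. Lemma \ref{planch} belongs to Werner's harmonic analysis \cite{We}; for $T=1$ it is the Moyal identity for operator windows \cite{Sk}. Minimal sets of limit operators are selected by Zorn's lemma in \cite{Li}, and our use of Baire's theorem imitates the classical construction of dense orbits. What we have not found elsewhere is the proof formed by Lemmas \ref{local} and \ref{attain}.

\section{Pseudodifferential operators on dynamical systems}\label{frame}

\subsection{The Weyl and Rieffel calculi}

Let $n\ge1$ and $\HH=L^2(\R^n)$, with scalar product linear in the second variable. For $X=(x,\xi)$ and $Z=(z,\zeta)$ in $\Xi$ put $[\![X,Z]\!]=x\cdot\zeta-z\cdot\xi$. The Weyl operators and the Weyl quantization are
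\begin{gather*}
(W_Xu)(y)=e^{i\xi\cdot(y-x/2)}u(y-x),\\
[\Op(a)u](x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}\,a\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi .
\end{gather*}
We use the following standard facts \cite[Chapters 1 and 2]{Fo}.

\begin{enumerate}
\item[(W1)] The unitaries $W_X$ form a strongly continuous irreducible family, tend weakly to $0$ as $|X|\to\infty$, and satisfy $W_XW_ZW_X^*=e^{-i[\![X,Z]\!]}W_Z$.

\item[(W2)] On smooth symbols bounded with all their derivatives, $\Op$ is an injective $^*$-morphism for the Weyl product $\#$, and $\|\Op(a)\|$ is controlled by finitely many $\|\partial^\alpha a\|_\infty$. One has $W_X^*\Op(a)W_X=\Op(a(\cdot+X))$. For Schwartz functions $u,v$ there is a Schwartz function $w$ with $\langle v,\Op(a)u\rangle=\int aw$ for all $a$.

\item[(W3)] Up to a constant, $\Op$ is unitary from $L^2(\Xi)$ onto the Hilbert--Schmidt operators. So is its Fourier transformed version $g\mapsto G$, given by the absolutely convergent integrals
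\begin{equation}\label{spread}
\langle v,Gu\rangle=(2\pi)^{-n}\int_\Xi g(Z)\langle v,W_Zu\rangle\,dZ,\qquad u,v\in\HH .
\end{equation}
\end{enumerate}

Let $\Theta$ be a continuous action of $\Xi$ on a locally compact Hausdorff space $\Sigma$, and let $\mathcal C^\infty(\Sigma)$ be the space of smooth vectors of the induced action on $C_0(\Sigma)$. A function $f\in\mathcal C^\infty(\Sigma)$ defines symbols $f^\tau(X)=f(\Theta_X\tau)$, $\tau\in\Sigma$, as in (W2). Rieffel's product is determined by $(f\#h)^\tau=f^\tau\#h^\tau$, and the involution is complex conjugation.

Rieffel's norm is defined as follows \cite[Chapter 4]{Ri}. Regard a Schwartz function $\varphi:\Xi\to C_0(\Sigma)$ as a family $(\varphi_\tau)_{\tau\in\Sigma}$ of scalar functions, and give it the norm $\|\int\varphi^*\varphi\|^{1/2}=\sup_\tau\|\varphi_\tau\|_{L^2}$. Then $\|f\|$ is the norm of the operator $(\varphi_\tau)\mapsto(f^\tau\#\varphi_\tau)$. The completion of $\mathcal C^\infty(\Sigma)$ is the $C^*$-algebra $\CC(\Sigma)$. In an algebra without unit, spectra are computed after adjoining one.

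\subsection{Quasi-orbits and limit sets}

The \emph{quasi-orbit} $E=E_\sigma$ generated by $\sigma$ is the closure of its orbit in $\Sigma$. We write $\QQ_0(E)$ for the family of quasi-orbits strictly contained in $E$. Their union is $\En=\{\tau\in E\mid E_\tau\ne E\}$. The point $\sigma$ is \emph{of the first kind} if every function in $C_0(\Xi)$ has the form $X\mapsto h(\Theta_X\sigma)$ with $h\in C_0(\Sigma)$.

Let $\Sigma^+=\Sigma\sqcup\{\infty\}$ be the one-point compactification. The point $\infty$ is fixed by the action, and it is isolated if $\Sigma$ is compact. From now on, a bar over a subset of $\Sigma$ denotes closure in $\Sigma^+$. The \emph{limit set}
\[
L_\sigma=\bigcap_{R>0}\overline{\{\Theta_X\sigma\mid |X|\ge R\}}
\]
is non-empty, compact and invariant. Since $\dim\Xi\ge2$, it is a decreasing intersection of compact connected sets, and is therefore connected.

\begin{Lemma}\label{orbit}
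If $\sigma$ is of the first kind, $E=E_\sigma$ and $\En\neq\varnothing$, then $\En=L_\sigma\cap\Sigma$ and $\overline{\En}=L_\sigma$.
\end{Lemma}

\begin{proof}
The set $E$ is the union of $L_\sigma\cap\Sigma$ and of the orbit of $\sigma$, whose points generate $E$. Choose $h\in C_0(\Sigma)$ with $h(\sigma)=1$ and $h(\Theta_X\sigma)\to0$ as $|X|\to\infty$. It vanishes on the closed invariant set $L_\sigma\cap\Sigma$, so no point of this set generates $E$. This gives the first equality. The second follows because $\infty$ cannot be an isolated point of the connected set $L_\sigma$.
\end{proof}

\subsection{Families of operators}

For $f\in\mathcal C^\infty(\Sigma)$ set $\Op_\tau(f)=\Op(f^\tau)$ if $\tau\in\Sigma$, and $\Op_\infty(f)=0$.

\begin{Lemma}\label{family}
Each $\Op_\tau$ extends to a representation of $\CC(\Sigma)$, and $\|f\|=\sup_\tau\|\Op_\tau(f)\|$. For $f\in\CC(\Sigma)$, the operators $H_\tau:=\Op_\tau(f)$ have the following properties:
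\begin{enumerate}
\item[(a)] $H_{\Theta_X\tau}=W_X^*H_\tau W_X$;
\item[(b)] $\tau\mapsto H_\tau$ is strongly continuous on $\Sigma^+$;
\item[(c)] $\omega(Z):=\sup_\tau\|H_{\Theta_Z\tau}-H_\tau\|$ is bounded and continuous on $\Xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f$ be smooth. By (W3), the map $\psi\mapsto f^\tau\#\psi$ in $L^2(\Xi)$ is left multiplication by $H_\tau$ on Hilbert--Schmidt operators, so its norm is $\|H_\tau\|$. Hence $\|f\|\le\sup_\tau\|H_\tau\|$. Equality follows by testing on $\varphi_\rho=h(\rho)\psi$, where $h\in C_0(\Sigma)$ and $h(\tau)=\|h\|_\infty=1$.

Properties (a) and (c) follow from (W2). For Schwartz $u,v$, the function $\tau\mapsto\langle v,H_\tau u\rangle$ equals $\int w(X)\,f\circ\Theta_X\,dX$, so it lies in $C_0(\Sigma)$. All these statements pass to norm limits in $f,u,v$. Finally, weak continuity for both $f$ and $f^*\#f$ gives (b).
\end{proof}

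Let $\Gamma\subset\Sigma$ be non-empty, closed and invariant. By the norm formula, restriction of smooth vectors extends to a morphism $f\mapsto f_\Gamma$ from $\CC(\Sigma)$ to $\CC(\Gamma)$, with $\Op_\tau(f_\Gamma)=H_\tau$ for $\tau\in\Gamma$. We abbreviate $\spec(f_\Gamma\,|\,\CC(\Gamma))$ to $\spec(f_\Gamma)$.

\begin{Corollary}\label{uniform}
One has $\lambda\notin\spec(f_\Gamma)$ if and only if the operators $H_\tau-\lambda$, $\tau\in\overline\Gamma$, are invertible with uniformly bounded inverses.
\end{Corollary}

\begin{proof}
If $\Gamma$ is compact, then $(\Op_\tau)_{\tau\in\overline\Gamma}$ is a unital embedding of $\CC(\Gamma)$ into the $C^*$-algebra of bounded families of operators. Such an embedding preserves spectra.

If $\Gamma$ is not compact, then $\infty\in\overline\Gamma$ and the same map embeds the unitization. It remains to check that $\CC(\Gamma)$ has no unit $e$ of its own. For $\tau\in\Gamma$, the non-zero algebra $\Op_\tau(\CC(\Gamma))$ is stable under conjugation by all $W_X$. Its unit $\Op_\tau(e)$ would thus be $1$ by irreducibility, contradicting (b) at $\infty$.
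\end{proof}

\section{Spectral analysis}

\subsection{Localization and spectra}\label{spectra}

Fix $f\in\CC(\Sigma)$ and $\lambda\in\mathbb C$. For $\tau\in\Sigma^+$ put
\[
A_\tau=H_\tau-\lambda,\qquad \nu(\tau)=\inf_{\|u\|=1}\|A_\tau u\|.
\]
By (a) and (b), the lower norm $\nu$ is constant on orbits and upper semicontinuous. Whatever we prove for $(A_\tau)$ also holds for $(A_\tau^*)$, which comes from $f^*$ and $\bar\lambda$. A \emph{singular sequence} for an operator $T$ is a weakly null sequence of unit vectors $u_k$ with $\|Tu_k\|\to0$.

\begin{Lemma}\label{planch}
Let $g$ and $G$ be related by \eqref{spread}, and put $G_X=W_XGW_X^*$. For every bounded operator $T$ and every $u\in\HH$,
\[
\int_\Xi\|TG_Xu\|^2\,dX=\int_\Xi|g(Z)|^2\,\|TW_Zu\|^2\,dZ .
\]
\end{Lemma}

\begin{proof}
By (W1),
\[
\langle v,TG_Xu\rangle=(2\pi)^{-n}\int_\Xi e^{-i[\![X,Z]\!]}g(Z)\langle v,TW_Zu\rangle\,dZ .
\]
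Apply Plancherel's formula in $\R^{2n}$ and sum over $v$ in an orthonormal basis.
\end{proof}

\begin{Lemma}\label{local}
For every $\eps>0$ there is a compact set $C_\eps\subset\Sigma^+$ on which $\nu\le\eps$, such that for all $\rho\in\Sigma^+$:
\begin{enumerate}
\item[(i)] if $\nu(\rho)<\eps/2$, then the orbit of $\rho$ meets $C_\eps$;
\item[(ii)] if $A_\rho$ has a singular sequence, then $L_\rho$ meets $C_\eps$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\omega(0)=0$, property (c) shows that the unit vectors $g\in L^2(\Xi)$ with $\|\omega g\|_{L^2}<\eps/2$ form a non-empty open subset of the unit sphere. Finite rank operators are dense among Hilbert--Schmidt operators, so we can choose such a $g$ with $G$ of finite rank. Put
\[
C_\eps=\{\tau\in\Sigma^+\mid \|A_\tau v\|\le\eps\ \text{ for some unit vector }v\in G\HH\}.
\]
This set is compact, by (b) and the compactness of the unit sphere of $G\HH$.

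Let $S=\{X\mid\Theta_X\rho\in C_\eps\}$ and $\|u\|=1$. For $X\notin S$, property (a) gives
\[
\|A_\rho G_Xu\|=\|A_{\Theta_X\rho}\,GW_X^*u\|\ge\eps\|G_Xu\|.
\]
It also gives $\|A_\rho W_Zu\|=\|A_{\Theta_Z\rho}u\|\le\|A_\rho u\|+\omega(Z)$. Using Lemma \ref{planch} with $T=1$ on the left, and with $T=A_\rho$ and Minkowski's inequality on the right, we obtain
\begin{equation}\label{key}
\eps^2\Big(1-\int_S\|G_Xu\|^2dX\Big)\le\int_\Xi\|A_\rho G_Xu\|^2dX\le\Big(\|A_\rho u\|+\frac\eps2\Big)^2 .
\end{equation}

If $S$ is empty, \eqref{key} yields $\nu(\rho)\ge\eps/2$, which proves (i). If $L_\rho$ misses $C_\eps$, then $S$ is bounded, by compactness. For weakly null unit vectors $u_k$ we have $\|G_Xu_k\|\to0$ for each $X$, so the integral over $S$ tends to $0$ by dominated convergence. Then \eqref{key} yields $\liminf\|A_\rho u_k\|\ge\eps/2$, which proves (ii).
\end{proof}

\begin{Lemma}\label{attain}
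If $K\subset\Sigma^+$ is closed and invariant and $\inf_K\nu=0$, then $\nu$ vanishes at some point of $K$.
\end{Lemma}

\begin{proof}
By Lemma \ref{local}(i), a closed invariant set $M$ satisfies $\inf_M\nu=0$ exactly when it meets every $C_\eps$. Since the $C_\eps$ are compact, this property passes to intersections of chains. By Zorn's lemma, $K$ contains a minimal closed invariant set $M$ with the property.

The set $O_k=\{\tau\in M\mid\nu(\tau)<1/k\}$ is invariant and open in $M$, and $\inf_{O_k}\nu=0$. By minimality it is dense in $M$. Baire's theorem for compact Hausdorff spaces gives $\bigcap_kO_k\ne\varnothing$.
\end{proof}

\begin{Proposition}\label{sp}
For every non-empty closed invariant set $\Gamma\subset\Sigma$,
\[
\spec(f_\Gamma)=\bigcup_{\tau\in\overline\Gamma}\spec(H_\tau).
\]
If $\Gamma=E_\rho$, this set equals $\spec(H_\rho)$.
\end{Proposition}

\begin{proof}
If all $A_\tau$, $\tau\in\overline\Gamma$, are invertible, then $\|A_\tau^{-1}\|=1/\nu(\tau)$ is bounded on $\overline\Gamma$ by Lemma \ref{attain}. So the formula follows from Corollary \ref{uniform}.

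The closed set $\{\nu\ge\nu(\rho)\}$ contains the orbit of $\rho$, hence $\overline{E_\rho}$, and likewise for the adjoints. So if $A_\rho$ is invertible and $\tau\in\overline{E_\rho}$, then $A_\tau$ and $A_\tau^*$ are bounded below, and $A_\tau$ is invertible.
\end{proof}

\subsection{Essential spectra}\label{essential}

As in the proof of \cite[Theorem 3.7]{Ma1}, $\spe$ is the spectrum in the Calkin algebra. Weyl's criterion, applied to $T^*T$ and $TT^*$, shows that if $T$ is not Fredholm, then $T$ or $T^*$ has a singular sequence.

\begin{Proposition}\label{ess}
For every $\sigma\in\Sigma$ one has $\spe(H_\sigma)=\bigcup_{\tau\in L_\sigma}\spec(H_\tau)$.
\end{Proposition}

\begin{proof}
Suppose that $A_\sigma$ is not Fredholm. Passing to adjoints if necessary, we may assume that it has a singular sequence. Then $\inf_{L_\sigma}\nu=0$ by Lemma \ref{local}(ii). By Lemma \ref{attain}, some $A_\tau$ with $\tau\in L_\sigma$ is not invertible.

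Suppose that $A_\sigma$ is Fredholm, and write $1=BA_\sigma+N$ with $B$ bounded and $N$ compact. Applying this to $W_Xu$ gives
\[
\|u\|\le\|B\|\,\|A_{\Theta_X\sigma}u\|+\|NW_Xu\| .
\]
The last term tends to $0$ as $|X|\to\infty$, so $\nu\ge1/\|B\|$ on $L_\sigma$ by (b). The same argument applies to the adjoints. Thus $A_\tau$ is invertible for all $\tau\in L_\sigma$.
\end{proof}

\begin{Theorem}\label{thm}
Let $f\in\CC(\Sigma)$, let $\sigma$ be of the first kind and let $E=E_\sigma$, with $\En\ne\varnothing$. For each $F\in\QQ_0(E)$ choose a point $\sigma(F)$ generating $F$. Then \eqref{main} holds. Moreover, the closures in \eqref{main} add at most the point $0$, and they add nothing if $E$ is compact.
\end{Theorem}

\begin{proof}
By Lemma \ref{orbit}, $\En$ is closed and invariant in $\Sigma$, and $\overline{\En}=L_\sigma$. So Propositions \ref{sp} and \ref{ess} give the first equality, $\spe(H_\sigma)=\spec(f_{\En})$.

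By Proposition \ref{sp}, the set $\spec(f_F)$ equals $\spec(H_{\sigma(F)})$ and contains $\spec(H_\tau)$ for all $\tau\in F$. Hence both unions in \eqref{main} are equal to
\[
U=\bigcup_{\tau\in\En}\spec(H_\tau).
\]
If $\infty\notin\overline{\En}$, in particular if $E$ is compact, then $\spec(f_{\En})=U$ and we are done. Otherwise $\spec(f_{\En})=U\cup\{0\}$, and we must show that $0\in\overline U$.

Suppose that a disc $|z|\le r$, with $r>0$, misses $U$. Its boundary misses $\spec(f_{\En})$, so there is a constant $c$ with $\|(H_\tau-z)^{-1}\|\le c$ for all $|z|=r$ and $\tau\in\En$. The maximum principle gives $\|H_\tau^{-1}\|\le c$ on $\En$. This is impossible, since $H_\tau\to0$ strongly as $\tau\to\infty$.
\end{proof}

\subsection{Two examples}\label{examples}

\begin{Example}
The condition $\En\ne\varnothing$ is tacit in \cite{Ma1}, and it is necessary, since an essential spectrum is never empty. It fails when $\Xi$ acts on itself by translations. Whenever it fails for a point of the first kind, the proof of Lemma \ref{orbit} gives $L_\sigma=\{\infty\}$, and Proposition \ref{ess} gives $\spe(H_\sigma)=\{0\}$.
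\end{Example}

\begin{Example}
The closures in \eqref{main} cannot be dropped in general. Let $\Sigma$ be the radial compactification of $\R^2$ with one boundary point removed, let $\sigma$ be the origin, and let $f\in\mathcal C^\infty(\Sigma)$ be strictly positive. The set $\En$ is the remaining arc of the boundary. Its points are fixed, so $H_\tau=f(\tau)$ there. With $m=\max_{\En}f$ we get $U=(0,m]$, whereas $\spe(H_\sigma)=[0,m]$.
\end{Example}

\end{document}
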